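\documentclass[leqno,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}^{2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Backward stochastic variational inequalities with oblique subgradients: a fixed point proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gassous, R\u{a}\c{s}canu and Rotenstein on the strong existence and uniqueness of the solution of
\[
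\left\{
\begin{array}{l}
-dY_t+H_t\,\partial\varphi(Y_t)(dt)\ni F(t,Y_t,Z_t)\,dt-Z_t\,dB_t,\quad t\in[0,T],\smallskip\\
Y_T=\eta ,
\end{array}
\right.
\]
where $H$ is a random symmetric positive definite matrix and $\varphi$ is proper, convex and lower semicontinuous. We take the subgradient process as the only unknown and obtain it as a fixed point of an explicit nonexpansive map on a Hilbert space. The proof rests on one It\^o inequality and one convexity inequality. It needs no smallness of the Lipschitz constant in $Z$, and existence needs no exponential moments. The convexity inequality also gives weak existence for a state dependent matrix $H(t,y)$ without the Meyer--Zheng topology.
\end{abstract}

\noindent\textbf{AMS Subject Classification:} 60H10, 47H09, 49J40

\section{Introduction}

The theory of backward stochastic differential equations (BSDEs) begins with the linear equations of Bismut \cite{Bi} and the existence theorem of Pardoux and Peng \cite{PP} for Lipschitz generators. Gegout-Petit and Pardoux \cite{GP} constrained the solution to a convex set by normal reflection. Pardoux and R\u{a}\c{s}canu \cite{PR98} replaced the normal cone by the subdifferential of a convex function, which gives the backward stochastic variational inequalities (BSVIs). Oblique directions of reflection arise in optimal switching; see Hu and Tang \cite{HT}.

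Gassous, R\u{a}\c{s}canu and Rotenstein \cite{GRR} introduced BSVIs driven by a product $H\partial\varphi$, which in general is neither monotone nor Lipschitz. Their main theorem gives a unique strong solution when $H$ does not depend on the state. For $H=H(t,y)$ they construct a weak solution in a Markovian framework. Maticiuc and Rotenstein \cite{MR} later considered anticipating generators. Chassagneux and Richou \cite{CR} obtained strong solutions for state dependent directions when $\varphi$ is the indicator of a convex domain, under additional smoothness or domination hypotheses.

As far as we know, the existing proofs all penalize the equation and then pass to the limit in it. In \cite{GRR} this involves an existence theorem for locally Lipschitz BSDEs under exponential moments, a joint estimate of $|Y^\eps|^2+\varphi_\eps(Y^\eps)$, general backward $L^p$ inequalities, the extraction of weak limits, a Cauchy estimate for $H^{-1/2}Y^\eps$, and the identification of the limits. The joint estimate is the origin of the restriction $\ell<\sqrt a$ made there.

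Our approach is as follows. For a square integrable process $U$, let $(Y^U,Z^U)$ solve the Lipschitz BSDE with generator $F(t,y,z)-H_tU_t$. If $\nabla\varphi_1$ is the Yosida approximation of $\partial\varphi$ with parameter $1$, then
\begin{equation}\label{eq:Gamma}
U\in\partial\varphi(Y^U)\quad\Longleftrightarrow\quad U=\Gamma(U),\qquad\text{where }\ \Gamma(U)=\nabla\varphi_1(U+Y^U).
\end{equation}
The key observation is that, whatever $H$ is, $\Gamma$ is nonexpansive for an $L^2$ norm with a \emph{scalar} weight. It therefore has a fixed point as soon as the solutions of $\Gamma(U)=(1+\eps)U$ are bounded, and convexity gives that bound. These solutions are rescaled penalization terms, but only their norms have to be estimated. No weak limit is taken and no limit has to be identified, since a fixed point is a solution by \eqref{eq:Gamma}.

Several ingredients are borrowed. Writing a multiplier as a fixed point of a Yosida approximation is the duality method of Berm\'udez and Moreno \cite{BM} for deterministic variational inequalities. The fixed point lemma is a form of a result of Browder \cite{Bro} and Halpern \cite{Ha}, and its short proof is that of Crandall and Pazy \cite{CP}. The quadratic form of $H^{-1}$ is used in \cite{GRR} and goes back to Lions and Sznitman \cite{LS}. Testing the equation against the subgradient is the method of Br\'ezis \cite{Bre}, used for BSVIs in \cite{PR98}. Other reductions of BSDEs to problems in function spaces are the minimization principle of R\u{a}\c{s}canu and Rotenstein \cite{RR} and the fixed point problem of Cheridito and Nam \cite{CN}.

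Section 2 states the hypotheses and the results and compares them with \cite{GRR}. Section 3 contains the two inequalities. Section 4 proves the main theorem, and Section 5, on which it does not depend, treats weak existence. The Annex recalls two classical facts, proves the fixed point lemma and gives a counterexample.

\section{Setting the problem}

Fix $T>0$ and an $\F_T$-measurable random vector $\eta$ in $\R^d$. We study
\begin{equation}\label{eq:main}
\left\{
\begin{array}{l}
\displaystyle Y_t+\int_t^TH(s,Y_s)\,dK_s=\eta+\int_t^TF(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dB_s,\quad t\in[0,T],\smallskip\\
dK_s\in\partial\varphi(Y_s)(ds),
\end{array}
\right.
\end{equation}
under the following assumptions. Matrices carry the Euclidean norm and scalar product.

\begin{enumerate}
\item[$(H_1)$] $B$ is a $k$-dimensional Brownian motion and $\{\F_t\}$ is its augmented filtration.
\item[$(H_2)$] $H(t,y)$ is a progressively measurable symmetric $d\times d$ matrix, a.s.\ of class $C^1$ in $(t,y)$ and $\Lambda$-Lipschitz in $y$, with $aI\le H\le bI$ for constants $1\le a\le b$.
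\item[$(H_3)$] $\varphi:\R^d\to(-\infty,+\infty]$ is proper, convex and lower semicontinuous.
\item[$(H_4)$] $F(\cdot,y,z)$ is progressively measurable and, for some $L,\rho\in L^2(0,T;\R_+)$ and $\ell\ge0$,
\[
|F(t,y,z)-F(t,y',z')|\le L(t)|y-y'|+\ell|z-z'|,\qquad|F(t,0,0)|\le\rho(t).
\]
\end{enumerate}
When $H(t,y)\equiv H_t$ we write $A_t=H_t^{-1}$, so that $b^{-1}I\le A_t\le I$, and we also assume:
\begin{enumerate}
\item[$(H_5)$] $\int_0^T|\dot A_t|\,dt\le\Lambda_0$ a.s., for some constant $\Lambda_0$.
\end{enumerate}
This is automatic for deterministic $H$. For random $H$ it follows from the bound $|\dot A_t|\le\Lambda$ under which \cite[Section 4]{GRR} works.

Let $S^p$ be the space of continuous adapted processes with $\E\sup_t|Y_t|^p<\infty$. Let $\LL$ be the Hilbert space of progressively measurable elements of $L^2(\Omega\times(0,T))$. We write $\E_t=\E[\,\cdot\,|\F_t]$.

\begin{definition}\label{def:strong}
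A \emph{strong solution} is a progressively measurable triple $(Y,Z,K)$ such that, a.s., $Y$ and $K$ are continuous, $K$ has bounded variation, $K_0=0$, $\int_0^T(|Z_t|^2+|\varphi(Y_t)|)\,dt<\infty$, the equality in \eqref{eq:main} holds, and
\begin{equation}\label{eq:incl}
\int_s^t\la v_r-Y_r,dK_r\ra+\int_s^t\varphi(Y_r)\,dr\le\int_s^t\varphi(v_r)\,dr
\end{equation}
for all $0\le s\le t\le T$ and $v\in C([0,T];\R^d)$.
\end{definition}

The conditions on $K$ and $\varphi(Y)$ hold if $K=\int_0^\cdot U_t\,dt$ with $U\in\LL$ and $U_t\in\partial\varphi(Y_t)$ a.e. For two solutions, taking each first component as the test function $v$ for the other solution gives
\begin{equation}\label{eq:mon}
\la Y_t-Y'_t,\,dK_t-dK'_t\ra\ge0 .
\end{equation}

Fix $u_0$ and $\hat u_0\in\partial\varphi(u_0)$, and put $c_\varphi=|u_0|^2+|\hat u_0|^2+|\varphi(u_0)|$. If $\varphi\ge\varphi(0)=0$ we choose $u_0=\hat u_0=0$, so that $c_\varphi=0$. For $p>1$ put
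\[
\theta=\sup_{t\le T}(\E_t|\eta|^p)^{1/p},\qquad\nu_t=\int_0^tL(s)(\E_s|\eta|^p)^{1/p}\,ds .
\]

\begin{theorem}\label{th:strong}
Let $H(t,y)\equiv H_t$ and $p>1$. Assume $(H_1)$--$(H_5)$ and $\E|\eta|^2+\E|\varphi(\eta)|<\infty$. Then \eqref{eq:main} has a strong solution $(Y,Z,K)$ with $Y\in S^2$ and $K=\int_0^\cdot U_t\,dt$. Every strong solution whose first component lies in $S^p$ coincides with it. Moreover,
\begin{gather}
\E\int_0^T(|U_t|^2+|Z_t|^2)\,dt\le C\Big(\E|\eta|^2+\E|\varphi(\eta)|+\E\int_0^T|F(t,0,0)|^2dt+c_\varphi\Big),\label{eq:L2}\\
|Y_t|\le C\big(1+(\E_t|\eta|^p)^{1/p}\big)\quad\text{for all }t\in[0,T],\text{ a.s.},\label{eq:point}
\end{gather}
where $C$ depends only on $p,T,b,\Lambda_0,\ell,L,\rho,u_0,\hat u_0$. If $\E e^{\delta\theta}<\infty$ for all $\delta>0$, then for all $\delta>0$
\begin{equation}\label{eq:weight}
\E\sup_{t\le T}e^{\delta p\nu_t}|Y_t|^p+\E\Big(\int_0^Te^{2\delta\nu_t}|Z_t|^2dt\Big)^{p/2}<\infty .
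\end{equation}
\end{theorem}

\begin{remark}
Theorem 5 of \cite{GRR} assumes $\ell<\sqrt a$, $\E|\varphi(\eta)|<\infty$ and $\E e^{\delta\theta}<\infty$ for all $\delta$, and asserts uniqueness in the class \eqref{eq:weight}. Since $|\eta|\le\theta$, and since \eqref{eq:weight} implies $Y\in S^p$, it follows from Theorem \ref{th:strong}. Three points of its wording have to be corrected, because the statement is false otherwise.
\begin{enumerate}
\item[(i)] The bound on $\dot A$ is used in the proof in \cite{GRR} but is not listed among the hypotheses. Without such a bound uniqueness fails (Annex \ref{an:ex}).
\item[(ii)] The constant cannot depend on $a,b,\Lambda$ alone. For $d=1$, $\varphi=0$, $\eta=0$ and $F\equiv1$ one has $Y_0=T$.
\item[(iii)] The term $c_\varphi$, which vanishes under the normalization adopted in \cite{GRR}, is needed in general. For $d=1$, $\varphi(y)=y$, $\eta=0$ and $F=0$ one has $U\equiv1$.
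\end{enumerate}
\end{remark}

For a state dependent matrix we use the Markovian framework of \cite[Section 5]{GRR}.
\begin{enumerate}
\item[$(H_6)$] $H(t,y)$ is deterministic. The process $X$ solves an SDE driven by $B$, with a deterministic initial value and continuous coefficients that are uniformly Lipschitz in space. We have $\eta=g(X_T)$, and the generator is $F(t,X_t,y)$. The functions $g$ and $F$ are continuous, $F$ is $L(t)$-Lipschitz in $y$ with $L\in L^2(0,T)$, and
\[
\E\Big(|\eta|^2+|\varphi(\eta)|+\int_0^T|F(t,X_t,0)|^2dt\Big)<\infty .
\]
\end{enumerate}
The equation is now written as
\begin{equation}\label{eq:weak}
\left\{
\begin{array}{l}
\displaystyle Y_t+\int_t^TH(s,Y_s)U_s\,ds=g(X_T)+\int_t^TF(s,X_s,Y_s)\,ds-(M_T-M_t),\quad t\in[0,T],\smallskip\\
U_s\in\partial\varphi(Y_s)\ \text{ a.e.},\qquad K=\int_0^\cdot U_s\,ds .
\end{array}
\right.
\end{equation}

\begin{theorem}\label{th:weak}
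Assume $(H_2)$, $(H_3)$ and $(H_6)$.
\begin{enumerate}
\item[(a)] On some stochastic basis with filtration $\{\G_t\}$ there are a $\{\G_t\}$-Brownian motion $B$, the associated diffusion $X$, an adapted c\`adl\`ag $Y$, a square integrable c\`adl\`ag martingale $M$ and $U\in\LL$ satisfying \eqref{eq:weak}.
\item[(b)] There is also a weak solution in the sense of \cite[Definition 4]{GRR}. That is, \eqref{eq:weak} holds on some probability space with $Y$ and $M$ continuous, $M$ a martingale and $K$ adapted for the filtration generated by $(Y,M)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is the existence assertion of \cite[Theorem 7]{GRR}, in the framework in which it is proved there. That definition allows the solution to anticipate $B$, and our proof of (b) exploits this. The substantial statement is (a), which corresponds to the c\`adl\`ag limit constructed in \cite{GRR}. We do not claim that $M$ is continuous in (a). The word ``unique'' in \cite[Theorem 7]{GRR} is not addressed in the proof there and must be dropped. Indeed, for $d=k=1$, $\varphi=0$, $F=0$ and $\eta=B_T$, both $(Y_t,M_t,K_t)=(B_t,B_t,0)$ and $(B_T,0,0)$ satisfy the definition.
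\end{remark}

\section{Two apriori inequalities}

From now on we assume that
\[
\varphi\ge\varphi(0)=0 .
\]
As in \cite{GRR}, the general case reduces to this one. Pass to the unknowns $Y-u_0$ and $K_t-t\hat u_0$, with data
\[
\eta-u_0,\qquad\varphi(u_0+y)-\varphi(u_0)-\la\hat u_0,y\ra,\qquad H(t,u_0+y),\qquad F(t,u_0+y,z)-H(t,u_0+y)\hat u_0 .
\]
This preserves the hypotheses and the conclusions, and it accounts for $c_\varphi$ in \eqref{eq:L2}. The letters $C$ and $c$ denote positive constants that may change from line to line.

The first inequality concerns the case $H=H_t$. Put $q=\min(p,3/2)$ and
\[
\gamma=b\Big(|\dot A|+(1+L)^2+\rho+\frac{b\ell^2}{q-1}\Big),\qquad w_t=\exp\int_0^t\gamma_s\,ds .
\]
By $(H_5)$ we have $1\le w\le C$.

\begin{lemma}\label{lem:ito}
Let $dY=H\,dK-f\,dt+Z\,dB$, where $K$ is continuous, adapted and of bounded variation, and $|f|\le\kappa\rho+L|Y|+\ell|Z|$ for a constant $\kappa\ge0$. Then $R=w(\kappa^2+\la AY,Y\ra)$ satisfies
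\begin{equation}\label{eq:ito}
dR\ge2w\la Y,dK\ra+w\big[(1+L^2)|Y|^2+(2-q)\la AZ,Z\ra\big]dt+2w\la AY,Z\,dB\ra .
\end{equation}
If in addition $\la Y,dK\ra\ge0$ and $Y\in S^q$, then $|Y_t|^q\le C(\kappa^q+\E_t|Y_T|^q)$ for all $t$, a.s.
\end{lemma}

\begin{proof}
Since $A$ is symmetric and $AH=I$, It\^o's formula gives
\[
dR=2w\la Y,dK\ra+\gamma R\,dt+w\big[\la\dot AY,Y\ra-2\la AY,f\ra+\la AZ,Z\ra\big]dt+2w\la AY,Z\,dB\ra .
\]
Now \eqref{eq:ito} follows from $R\ge w(\kappa^2+|Y|^2)/b$, the choice of $\gamma$, and
\[
2|\la AY,f\ra|\le\rho(\kappa^2+|Y|^2)+\Big(2L+\frac{b\ell^2}{q-1}\Big)|Y|^2+(q-1)\la AZ,Z\ra .
\]
For the last claim we may assume $\kappa>0$, since the case $\kappa=0$ follows by letting $\kappa\downarrow0$. By the Cauchy--Schwarz inequality, the quadratic variation satisfies $d[R]\le4Rw\la AZ,Z\ra\,dt$. Hence, by \eqref{eq:ito},
\[
dR^{q/2}=\frac q2R^{q/2-1}\Big(dR-\frac{2-q}{4R}\,d[R]\Big)
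\]
has a nonnegative finite variation part. Thus $R^{q/2}$ is a local submartingale with an integrable supremum, and $R_t^{q/2}\le\E_tR_T^{q/2}$.
\end{proof}

The second inequality does not involve $H$ and is valid for any filtration.

\begin{lemma}\label{lem:convex}
Let $dY=G\,dt+dM$ with $Y\in S^2$, $G\in\LL$, $M$ a square integrable martingale and $\E\varphi(Y_T)<\infty$. Let $\eps\ge0$ and let $U\in\LL$ satisfy $U\in\partial\varphi(Y-\eps U)$ a.e. Then $\la U,Y\ra\ge0$ a.e.\ and
\[
\E\int_s^T\la U_t,G_t\ra\,dt\le\E\varphi(Y_T)\qquad\text{for all }s\in[0,T].
\]
\end{lemma}

\begin{proof}
For $t>T$ set $Y_t=Y_T$ and $U_t=G_t=0$. Let $\psi_t=\varphi(Y_t-\eps U_t)+\frac\eps2|U_t|^2$. Apply the subgradient inequality for $U_t$, first with the point $0$ and then with the point $Y_{t+h}-\eps U_{t+h}$, where $h>0$. Using also the convexity of $|\cdot|^2$, we get for a.e.\ $t\le T$
\[
0\le\psi_t\le\la U_t,Y_t\ra,\qquad\la U_t,Y_{t+h}-Y_t\ra\le\psi_{t+h}-\psi_t .
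\]
The first inequality shows that $\psi$ is integrable. Integrate the second over $\Omega\times(s,T)$. The martingale increment drops out and the right side telescopes, so
\[
\E\int_s^T\Big\la U_t,\frac1h\int_t^{t+h}G_r\,dr\Big\ra dt\le\frac1h\,\E\int_T^{T+h}\psi_t\,dt=\E\varphi(Y_T).
\]
As $h\downarrow0$, the averages of $G$ converge to $G$ in $L^2(\Omega\times(0,T))$.
\end{proof}

\section{Strong existence and uniqueness for a time dependent matrix}

\begin{proof}[Proof of Theorem \ref{th:strong}]
Equip $\LL$ with the equivalent scalar product $(U,V)=\E\int_0^Tw_t\la U_t,V_t\ra\,dt$ and its norm $\|\cdot\|$. For $U\in\LL$ let $(Y^U,Z^U)\in S^2\times\LL$ be the solution (Annex \ref{an:classical}) of
\[
dY^U=(HU-F^U)\,dt+Z^UdB,\qquad Y^U_T=\eta,\qquad\text{where }F^U_t=F(t,Y^U_t,Z^U_t).
\]
Define $\Gamma:\LL\to\LL$ by \eqref{eq:Gamma}. Put $m^2=\E|\eta|^2+\E\varphi(\eta)+\E\int_0^T|F(t,0,0)|^2dt$. For $U=0$, the standard estimate \eqref{eq:std} gives $\|Y^0\|+\|Z^0\|+\|F^0\|\le Cm$.

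\medskip
\noindent\textbf{Step 1.} \emph{$\Gamma$ is nonexpansive.}
Apply \eqref{eq:ito} to $Y^U-Y^V$ with $\kappa=0$, integrate over $[0,T]$ and take expectations. Here $R_T=0\le R_0$ and the stochastic integral is a martingale. Since $|F^U-F^V|^2\le2L^2|Y^U-Y^V|^2+2\ell^2|Z^U-Z^V|^2$, we obtain
\begin{equation}\label{eq:key}
2(Y^U-Y^V,U-V)+\|Y^U-Y^V\|^2+c\big(\|F^U-F^V\|^2+\|Z^U-Z^V\|^2\big)\le0 .
\end{equation}
As $\nabla\varphi_1$ is $1$-Lipschitz, expanding the square gives
\[
\|\Gamma(U)-\Gamma(V)\|^2\le\|(U-V)+(Y^U-Y^V)\|^2\le\|U-V\|^2 .
\]

\noindent\textbf{Step 2.} \emph{$\Gamma$ has a fixed point.}
Suppose that $\Gamma(U)=(1+\eps)U$ for some $\eps\ge0$. By \eqref{eq:yosida} this means $(1+\eps)U\in\partial\varphi(Y^U-\eps U)$. Lemma \ref{lem:convex}, applied to $\varphi/(1+\eps)$, gives
\[
(U,Y^U)\ge0,\qquad\E\int_0^T\la U,HU-F^U\ra\,dt\le m^2 .
\]
By the first inequality and \eqref{eq:key} with $V=0$,
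\begin{equation}\label{eq:FZ}
\|F^U-F^0\|^2+\|Z^U-Z^0\|^2\le C(Y^0,U)\le Cm\|U\| .
\end{equation}
By the second inequality and $H\ge I$,
\[
\|U\|^2\le C\big(m^2+\|U\|\,\|F^U\|\big)\le C\big(m^2+m\|U\|+m^{1/2}\|U\|^{3/2}\big).
\]
Hence $\|U\|\le Cm$, uniformly in $\eps$. By Lemma \ref{lem:fix} (Annex \ref{an:fix}), $\Gamma$ has a fixed point $U$. Then $U\in\partial\varphi(Y^U)$ a.e., so $(Y,Z,K)=(Y^U,Z^U,\int_0^\cdot U_t\,dt)$ is a strong solution. The bound $\|U\|\le Cm$ and \eqref{eq:FZ}, for $\eps=0$, give \eqref{eq:L2}.

\medskip
\noindent\textbf{Step 3.} \emph{Uniqueness and the remaining bounds.}
Let $(Y',Z',K')$ be a strong solution with $Y'\in S^p$. By \eqref{eq:mon}, Lemma \ref{lem:ito} applies to $Y-Y'\in S^q$ with $\kappa=0$ and gives $Y=Y'$. Comparing the martingale parts gives $Z=Z'$, and then $K=K'$ because $H$ is invertible.

Since $\la Y,U\ra\ge0$, Lemma \ref{lem:ito} also applies to $Y$ itself with $\kappa=1$. Together with Jensen's inequality ($q\le p$), it gives \eqref{eq:point}.

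Finally, suppose that $\theta$ has all exponential moments. By \eqref{eq:point}, $\sup_t|Y_t|\le C(1+\theta)$. Let $J_t=\int_0^t|Z_s|^2ds$ and $\tau=T\wedge\inf\{t:J_t\ge n\}$. From \eqref{eq:ito} for $Y$ and the Burkholder--Davis--Gundy inequality,
\[
\E J_\tau^p\le C\,\E(1+\theta)^{2p}+C\,\E\big[(1+\theta)^pJ_\tau^{p/2}\big]\le C\,\E(1+\theta)^{2p}+\tfrac12\E J_\tau^p .
\]
Letting $n\to\infty$ gives $\E J_T^p<\infty$. Since $\nu_T\le C\theta$, the Cauchy--Schwarz inequality yields \eqref{eq:weight}.
\end{proof}

\section{Weak existence for a state dependent matrix}

Here we keep the strategy of \cite{GRR}, namely penalization and tightness. Lemma \ref{lem:convex} provides the estimates, and the Polish space $L^2(0,T)$ replaces the Meyer--Zheng topology \cite{MZ}.

\begin{proof}[Proof of Theorem \ref{th:weak}]
\textbf{Step 1.} \emph{Estimates.}
Let $\chi_n:\R^d\to\R^d$ be Lipschitz, compactly supported and equal to the identity on $\{|y|\le n\}$. Put $H_n(t,y)=H(t,\chi_n(y))$. Outside a compact set $H_n$ does not depend on $y$, so $H_n\nabla\varphi_{1/n}$ is globally Lipschitz in $y$. We can therefore solve the BSDE $dY^n=G^ndt+Z^ndB$, $Y^n_T=\eta$, where
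\[
U^n=\nabla\varphi_{1/n}(Y^n),\qquad F^n_t=F(t,X_t,Y^n_t),\qquad G^n_t=H_n(t,Y^n_t)U^n_t-F^n_t .
\]
Lemma \ref{lem:convex} and $H_n\ge I$ give $\E\int_s^T|U^n|^2dt\le2\E\varphi(\eta)+\E\int_s^T|F^n|^2dt$. Since $Y^n_s=\E_s[\eta-\int_s^TG^ndt]$, it follows that
\[
\E|Y^n_s|^2+\E\int_s^T(|U^n|^2+|G^n|^2)\,dt\le C+C\int_s^TL(t)^2\,\E|Y^n_t|^2dt .
\]
By Gronwall's lemma the left side is bounded, uniformly in $n$ and $s$.

\medskip
\noindent\textbf{Step 2.} \emph{Tightness.}
The processes $K^n=\int_0^\cdot U^ndt$ and $D^n=\int_0^\cdot G^ndt$ are bounded in $L^2(\Omega;W^{1,2}(0,T))$, hence tight in $C([0,T])$. The martingales $M^n_t=Y^n_t-D^n_t=\E_t[\eta-D^n_T]$ are bounded in $L^2$. Let $E_j\subset L^2(0,T)$ be the finite dimensional space of functions that are constant on the $2^j$ dyadic subintervals. By orthogonality of martingale increments, $\E\,\mathrm{dist}(M^n,E_j)^2\le C2^{-j}$. Hence the functional
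\[
x\mapsto\|x\|^2_{L^2(0,T)}+\sum_{j\ge0}2^{j/2}\,\mathrm{dist}(x,E_j)^2,
\]
which has compact sublevel sets, has bounded expectation at $M^n$. So $M^n$ and $Y^n$ are tight in $L^2(0,T)$.

By the theorems of Prokhorov and Skorokhod we may pass to a subsequence and to copies on another probability space such that, a.s.,
\[
(B^n,X^n,K^n,D^n)\to(B,X,K,D)\ \text{ uniformly},\qquad Y^n\to Y\ \text{ in }L^2(0,T).
\]
The copies satisfy the same pathwise formulas for $K^n$ and $D^n$. The pair $(B,X)$ has the original law, so $X$ is the diffusion driven by $B$.

\medskip
\noindent\textbf{Step 3.} \emph{The limit, path by path.}
By Fatou's lemma, $\E\liminf_n\int_0^T|U^n|^2dt<\infty$. So for almost every $\omega$ there is a subsequence, realizing this lower limit, along which $U^n\rightharpoonup U$ in $L^2(0,T)$ and $Y^n\to Y$ a.e. Necessarily $U=\dot K$, and $\E\int_0^T|U|^2dt<\infty$. Since $H_n(t,Y^n_t)\to H(t,Y_t)$ boundedly a.e.\ and $F^n\to F(\cdot,X,Y)$ in $L^1(0,T)$,
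\begin{equation}\label{eq:D}
D_t=\int_0^t\big[H(s,Y_s)U_s-F(s,X_s,Y_s)\big]ds .
\end{equation}
Moreover $U^n\in\partial\varphi(Y^n-U^n/n)$ and $Y^n-U^n/n\to Y$ strongly. By Fatou's lemma,
\[
\int_s^t\big[\varphi(Y_r)+\la U_r,v-Y_r\ra\big]dr\le(t-s)\varphi(v)\qquad\text{for all }v\in\R^d,\ s<t .
\]
At the common Lebesgue points of $\varphi(Y)$, $U$ and $\la U,Y\ra$, this gives $U\in\partial\varphi(Y)$.

\medskip
\noindent\textbf{Step 4.} \emph{Proof of} (a).
Let $\{\G_t\}$ be the usual augmentation of the filtration of $\xi=(B,X,K,D,\int_0^\cdot Y_t\,dt)$, and define $\xi^n$ in the same way. As derivatives of adapted processes, $Y$ and $U$ have progressively measurable representatives. The increments of $B^n$ after time $t$ are independent of $\xi^n_{\cdot\wedge t}$. This passes to the limit, so $B$ is a $\{\G_t\}$-Brownian motion. For bounded continuous $\Phi$ and $t<s$,
\[
\E\Big[\Phi(\xi^n_{\cdot\wedge t})\int_t^s\big(Y^n_r-D^n_r-g(X^n_T)+D^n_T\big)dr\Big]=0 .
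\]
The variables in brackets are bounded in $L^2$, so this identity also passes to the limit. Let $M_t=\E[g(X_T)-D_T\,|\,\G_t]$, in its c\`adl\`ag version. Then $Y-D-M$ is orthogonal to the processes $\Phi(\xi_{\cdot\wedge t})\mathbf 1_{(t,s]}$ times constant vectors, and these span a dense subspace of $\LL$. Hence $D+M$ is a representative of $Y$. For this representative $Y_T=g(X_T)$, and \eqref{eq:D} becomes \eqref{eq:weak}.

\medskip
\noindent\textbf{Step 5.} \emph{Proof of} (b).
Repeat Steps 1--3 with the constant filtration equal to $\F_T$, solving the penalized equations path by path as ordinary differential equations. Then $Y^n=\eta-D^n_T+D^n$. In the limit $Y=g(X_T)-D_T+D$ is continuous, and \eqref{eq:weak} holds with any $M$ that is constant in time. Take $M_t\equiv\iota(\xi)$, where $\iota$ is a Borel injection of the path space into the unit ball of $\R^d$. Then $M$ is a continuous martingale and $K$ is $\sigma(M_0)$-measurable.
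\end{proof}

\section{Annex}

\subsection{Lipschitz BSDEs and the Yosida approximation}\label{an:classical}

Assume $(H_1)$. Let $\eta\in L^2$, and let $f$ be a progressively measurable generator that satisfies the Lipschitz condition in $(H_4)$ and has $f(\cdot,0,0)\in\LL$. Then $dY=-f(t,Y,Z)\,dt+Z\,dB$, $Y_T=\eta$, has a unique solution in $S^2\times\LL$, and
\begin{equation}\label{eq:std}
\E\sup_{t\le T}|Y_t|^2+\E\int_0^T|Z_t|^2dt\le C\Big(\E|\eta|^2+\E\int_0^T|f(t,0,0)|^2dt\Big)
\end{equation}
with $C=C(T,L,\ell)$. See \cite{PP} and, for time dependent $L$, \cite[Chapter 5]{PR14}.

Assume $(H_3)$ and let $\mu>0$. For each $y\in\R^d$ there is exactly one $v$ with $v\in\partial\varphi(y-\mu v)$. It is denoted by $\nabla\varphi_\mu(y)$, so that
\begin{equation}\label{eq:yosida}
v=\nabla\varphi_\mu(y)\quad\Longleftrightarrow\quad v\in\partial\varphi(y-\mu v).
\end{equation}
The map $\nabla\varphi_\mu$ is $1/\mu$-Lipschitz; see \cite[Chapter II]{Bre}.

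\subsection{Fixed points of nonexpansive maps}\label{an:fix}

\begin{lemma}[\cite{Bro,Ha,CP}]\label{lem:fix}
Let $\Gamma$ be a $1$-Lipschitz map of a Hilbert space into itself. If the solutions of $\Gamma(u)=(1+\eps)u$, $\eps>0$, form a bounded set, then $\Gamma$ has a fixed point.
\end{lemma}

\begin{proof}
The contraction $\Gamma/(1+\eps)$ has a fixed point $u_\eps$. For $0<\delta<\eps$, the inequality $(\Gamma(u_\eps)-\Gamma(u_\delta),u_\eps-u_\delta)\le\|u_\eps-u_\delta\|^2$ reads
\[
0\ge2(\eps u_\eps-\delta u_\delta,u_\eps-u_\delta)=(\eps+\delta)\|u_\eps-u_\delta\|^2-(\eps-\delta)\big(\|u_\delta\|^2-\|u_\eps\|^2\big).
\]
Hence $\|u_\eps-u_\delta\|^2\le\|u_\delta\|^2-\|u_\eps\|^2$. So $\|u_\eps\|$ increases to a finite limit as $\eps\downarrow0$, and $(u_\eps)$ is Cauchy. Its limit is fixed by $\Gamma$.
\end{proof}

\subsection{Failure of uniqueness without $(H_5)$}\label{an:ex}

This example is not used in the proofs. Take $d=2$, $k=1$, $\varphi(y)=|y|$ and $\eta=0$. Let $W_t=\int_0^t(T-s)^{-1/2}dB_s$ for $t<T$, and let $\tau$ be the first time at which $|W|=\pi/2$. Then $\tau<T$ a.s. Put $\beta_t=\cos W_{t\wedge\tau}\in[0,1]$. By It\^o's formula, $r_t=(T-t)\beta_t$ satisfies $dr=-\frac32\beta\,dt+\zeta\,dB$ with $\zeta$ bounded.

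Let $O_t$ be the rotation through the angle $-\frac32\int_0^t(T-s\wedge\tau)^{-1}ds$, and set
\[
H=9\,O\begin{pmatrix}5&3\\3&2\end{pmatrix}O^{*},\qquad U=O\binom10,\qquad U'=U+\frac\beta6\,O\binom{-1}2,\qquad F=HU' .
\]
The paths of $H$ are $C^1$ and its eigenvalues are constants larger than $1$. The generator $F$ is bounded and does not depend on $(y,z)$. So $(H_1)$--$(H_4)$ hold.

Since $|U'|^2=1-\beta/3+5\beta^2/36\le1$, we have $U'\in\partial\varphi(0)$, and $(0,0,\int_0^\cdot U'dt)$ is a solution. On the other hand, $Y=rU$ satisfies $U\in\partial\varphi(Y)$, $Y_T=0$ and
\[
dY=-\frac32\beta\,O\binom11dt+\zeta U\,dB=(HU-F)\,dt+\zeta U\,dB .
\]
This is a second bounded solution, with $|Y_0|=T$.

\end{document}
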